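# Boundary layer expansions by rescaling: a short proof of the theorem of Gérard-Varet and Paul

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gérard-Varet and Paul gave coordinate-independent conditions (H1)–(H5) under which a singularly perturbed linear boundary problem has a boundary layer solution modulo $\varepsilon^\infty$. We prove their theorem, including the coordinate independence, using one product formula, the chain rule, Taylor's formula and Borel summation. The error estimate holds with all derivatives. We also correct three points at which the printed statements are false if read literally.

## 1. Introduction

### Previous results

The construction of a regular expansion corrected by boundary layers goes back to Vishik and Lyusternik [VL]. Newton diagrams are a classical tool for finding the layer sizes [Tr]. For problems that are elliptic with a small parameter, uniform estimates were proved in [DMV, Vo].

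The theorem of Gérard-Varet and Paul [GP, Theorem 1] allows operators that are not elliptic, and several layer sizes on each boundary component. I know of no proof other than theirs. Most of their work goes into showing that the layer sizes and layer operators are well defined and independent of coordinates. Solvability of the resulting limit system is their hypothesis (H5).

### What is new

| Step | In [GP] | Here |
|---|---|---|
| Layer sizes and operators | Rouché's theorem, Cauchy integrals, induction over the scales (Propositions 2, 3) | One product formula (Lemma 1) |
| Coordinate independence | Oscillatory integrals, non-stationary and stationary phase, another induction with Rouché's theorem (Proposition 4, Theorem 2) | The chain rule (Lemma 2) |
| From series to functions | Stated without details (§4.2) | Borel summation and Taylor's formula (Lemmas 3, 4) |

Two observations shorten the proof.

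First, we rescale the normal variable by $\varepsilon^\gamma$ for *every* $\gamma>0$, not only at the layer sizes. Then (H1)–(H2) becomes a condition on the coefficients of the symbol, and no root has to be tracked. This is Newton's polygon in dual form.

Second, in the stretched variable a change of chart depends smoothly on $\varepsilon^\gamma$, so no rapid oscillation remains. This idea is familiar from Melrose's blow-up method; see [Gr].

No result of [GP] is used. The only quoted result beyond calculus is the Newton–Puiseux theorem, which is already needed to state (H1).

### Three corrections

Section 5 gives a counterexample for each of the following literal readings of [GP].

1. The definition of a boundary layer solution requires a nonzero profile. This can fail when the regular part already satisfies the boundary conditions. We prove it in every other case and describe the exception exactly.
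2. The projector in (H5) must annihilate the boundary values of the layers, jointly for all boundary conditions. The printed text uses one projector "on the range" for each condition.
3. The last coordinate of a chart must vanish along the boundary, not only at the base point. The charts used to construct the layers in [GP, §3] have this property.

## 2. Hypotheses and statement

Let $\Omega$ be a domain in a smooth $n$-manifold. Its boundary $Y$ is smooth, has finitely many components, and has a collar $Y\times(-T,T)\ni(y,t)$ in which $\Omega=\{t>0\}$. No compactness is assumed. Put $D=-i\partial$ and consider

$$a^\varepsilon u=f\ \text{ in }\Omega,\qquad b_l^\varepsilon u=g_l\ \text{ on }Y\quad(1\le l\le L).\tag{1}$$

The data and coefficients are smooth up to the boundary, and the operators are polynomial in $\varepsilon$. In the collar,

$$a^\varepsilon=\sum_{p,k}\varepsilon^pA_{pk}(y,t,D_y)D_t^k,\qquad b_l^\varepsilon u=\sum_kB^\varepsilon_{lk}(y,D_y)D_t^ku\big|_{t=0}.\tag{2}$$

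The scalar operator $a^\varepsilon$ has order $m\geq1$. Its coefficient of $D_t^m$ is $\varepsilon^M$ times a nowhere vanishing function.

### Singular exponents

A *boundary chart* at $y\in Y$ is a chart $(z,\tau)\in\mathbb R^{n-1}\times\mathbb R$, centred at $y$, in which $Y=\{\tau=0\}$. The symbol at $y$ in this chart is

$$\sigma^\varepsilon(\zeta,\xi)=\big(a^\varepsilon e^{i(\zeta\cdot z+\xi\tau)}\big)(y)=\sum_{p,k}\varepsilon^pq_{pk}(\zeta)\xi^k .$$

The $q_{pk}$ are polynomials, and the coefficient of $\xi^m$ is $c\varepsilon^M$ with a constant $c\ne0$. (If $n=1$, delete $z$ and $\zeta$ throughout.)

The Newton–Puiseux theorem [Ka, Ch. II, §1] says that, for fixed $\zeta$ and small $\varepsilon>0$, the roots $\xi_1,\dots,\xi_m$ are convergent Laurent series in a root of $\varepsilon$, with finitely many negative powers. If $\xi_i$ is bounded, put $\lambda_i=0$. Otherwise $\varepsilon^{\lambda_i}\xi_i\to\eta_i\ne0$ for a rational $\lambda_i>0$.

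**(H1)** There is $R=R(y)$ such that the positive $\lambda_i$, counted with multiplicity, do not depend on $\zeta$ for $|\zeta|>R$.

Their distinct values are the *singular exponents*. Call a function of $\zeta$ *elliptic* if its modulus is comparable to a power of $|\zeta|$ for large $|\zeta|$. For a polynomial, this means that its top-degree part does not vanish at any real $\zeta\neq0$.

**(H2)** For each singular exponent $\gamma$, the function $e_\gamma(\zeta)=\prod_{\lambda_i=\gamma}(-\eta_i)$ is elliptic.

**(H3)** Conditions (H1)–(H2) hold at every $y\in Y$, and the exponents and multiplicities are constant on each component.

### Layer operators

Let $\gamma$ be a singular exponent on a component $Y'$, and put $\nu=\#\{i:\lambda_i<\gamma\}$. We shall show that there are a number $\beta$ and a nonzero differential operator $a_\gamma$ with smooth coefficients such that

$$\varepsilon^{-\beta}\sum_{p,k}\varepsilon^{p-\gamma k}A_{pk}(y,0,D_y)D_\theta^k\ \longrightarrow\ D_\theta^\nu\,a_\gamma(y,D_y,D_\theta)\qquad(\varepsilon\to0).\tag{3}$$

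Let $\mathcal S(Y')$ be the Fréchet space of smooth functions on $Y'\times[0,\infty)$ all of whose derivatives decay rapidly in $\theta$, locally uniformly in $y$. We call $\gamma$ a *boundary layer exponent* on $Y'$ if some subspace $\mathcal X\subset\mathcal S(Y')$ has these properties:

- $D_\theta\mathcal X=\mathcal X$;
- $\mathcal X$ is stable under multiplication by $\theta$ and under differential operators on $Y'$;
- $a_\gamma:\mathcal X\to\mathcal X$ is onto and has nonzero kernel.

**(H4)** There is at least one boundary layer exponent.

### The limit system

List the pairs consisting of a component and a boundary layer exponent on it as $(Y_\alpha,\gamma_\alpha)$. As in [GP, §4.1], replace $\varepsilon$ by $\varepsilon^d$, where $d$ is a common denominator, so that the $\gamma_\alpha$ become integers.

In a Fréchet space, write $w^\varepsilon\sim\sum_j\varepsilon^jw_j$ if $w^\varepsilon-\sum_{j<J}\varepsilon^jw_j=O(\varepsilon^J)$ for every $J$ and in every continuous seminorm. Finitely many negative powers are allowed.

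Fix $\varphi\in C^\infty(\overline\Omega)$, equal to $1$ near $Y$, with support in $Y\times[0,T/2]$. Take formal power series $U\in C^\infty(\overline\Omega)[[\varepsilon]]$ and $V_\alpha\in\mathcal S(Y_\alpha)[[\varepsilon]]$, and write $V=(V_\alpha)$. A family $u^\varepsilon$ *has expansion* $(U,V)$ if

$$u^\varepsilon=u_r^\varepsilon+\varphi\sum_\alpha v_\alpha^\varepsilon(y,t/\varepsilon^{\gamma_\alpha}),\qquad u_r^\varepsilon\sim U,\quad v_\alpha^\varepsilon\sim V_\alpha .\tag{4}$$

Functions on $Y_\alpha$ are extended by zero to the other components. When $V\neq0$, such a family is *of boundary layer type* in the sense of [GP, Definition 1], with $\delta=1/d$ there.

Substitute $t=\varepsilon^{\gamma_\alpha}\theta$ in (2) and expand the coefficients. This gives the formal operator

$$P_\alpha=\sum_{p,k}\sum_{s\ge0}\varepsilon^{p+\gamma_\alpha(s-k)}\,\frac{\theta^s}{s!}\,(\partial_t^sA_{pk})(y,0,D_y)D_\theta^k,\tag{5}$$

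in which each power of $\varepsilon$ occurs finitely often. Let $\mathcal V$ be the space of *formal layers*, meaning those $V$ with $P_\alpha V_\alpha=0$ for all $\alpha$. The formal boundary values are

$$(BU)_l=b_l^\varepsilon U,\qquad (CV)_l=\sum_{\alpha,k}\varepsilon^{-\gamma_\alpha k}B^\varepsilon_{lk}D_\theta^kV_\alpha\big|_{\theta=0}.$$

Both $BU$ and $CV$ are formal Laurent series with coefficients in $C^\infty(Y)^L$. In [GP, §4.2] the boundary conditions become $BU+CV=g$, and the layer term is then eliminated by projection. Accordingly, let $\Pi$ be any linear projector with kernel $C\mathcal V$.

**(H5)** There is $U\in C^\infty(\overline\Omega)[[\varepsilon]]$ with $a^\varepsilon U=f$ and $\Pi BU=\Pi g$.

Thus $U$ must satisfy the part of the boundary conditions that the layers cannot absorb. This is how the hypothesis is used in the applications in [GP, §5].

A *solution modulo* $\varepsilon^\infty$ is a family for which the errors in (1), and all their derivatives, are $O(\varepsilon^J)$ for every $J$, uniformly on compact subsets of $\overline\Omega$ and of $Y$ respectively.

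> **Theorem.**
>
> **(a)** The conjunction (H1)–(H2), the singular exponents and their multiplicities do not depend on the boundary chart. Under (H3), the operators $a_\gamma$ in (3) exist.
>
> **(b)** Assume (H1)–(H5), and let $U$ be as in (H5). Then (1) has a solution modulo $\varepsilon^\infty$ with an expansion $(U,V)$. Moreover $V\ne0$, unless $U$ already satisfies all the boundary conditions, $BU=g$.
>
> **(c)** Assume (H1)–(H5). A solution of the form (4) with $V\neq0$ fails to exist exactly when $C$ is injective on $\mathcal V$ and every $U$ in (H5) satisfies $BU=g$.

With the corrections above, (a) contains Theorem 2 of [GP] and (b) is their Theorem 1. Part (c) is an addition.

## 3. Proof of (a)

Fix $y$ and a boundary chart. For every real $\gamma>0$ put

$$\beta(\gamma)=\min\{p-\gamma k:\ q_{pk}\not\equiv0\},\qquad N_\gamma(\zeta,\eta)=\sum_{p-\gamma k=\beta(\gamma)}q_{pk}(\zeta)\eta^k .$$

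Each $k$ occurs at most once in this sum, so $N_\gamma$ is a nonzero polynomial. The number $\beta(\gamma)$ and the nonzero polynomial $N_\gamma$ are characterized by

$$\sigma^\varepsilon(\zeta,\varepsilon^{-\gamma}\eta)=\varepsilon^{\beta(\gamma)}\big(N_\gamma(\zeta,\eta)+o(1)\big).\tag{6}$$

Call $\gamma$ *generic* if the minimum is attained only once. All but finitely many $\gamma$ are generic. For these, $N_\gamma$ is a single term $E_\gamma(\zeta)\eta^k$.

**Lemma 1.** *Conditions (H1)–(H2) hold if and only if $E_\gamma$ is elliptic for every generic $\gamma$. In that case, for all $\gamma>0$,*

$$\beta(\gamma)=M-\sum_i\max(\gamma,\lambda_i),$$

*and $N_\gamma$ is divisible by $\eta^\nu$, where $\nu=\#\{i:\lambda_i<\gamma\}$. Here the $\lambda_i$ are taken at any $|\zeta|>R$.*

*Proof.* Fix $\zeta$ and put $\beta_\zeta(\gamma)=M-\sum_i\max(\gamma,\lambda_i)$. The corners of this function are the positive $\lambda_i$, and the drops in slope are their multiplicities. So (H1) says exactly that $\beta_\zeta$ is independent of $\zeta$ for $|\zeta|>R$.

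Take the leading term of each factor in $c\varepsilon^M\prod_i(\varepsilon^{-\gamma}\eta-\xi_i)$, as [GP] do at the singular exponents. This gives

$$\sigma^\varepsilon(\zeta,\varepsilon^{-\gamma}\eta)=\varepsilon^{\beta_\zeta(\gamma)}\big(Q(\eta)+o(1)\big),\qquad Q(\eta)=c\,\eta^{\nu}\prod_{\lambda_i=\gamma}(\eta-\eta_i)\prod_{\lambda_i>\gamma}(-\eta_i).$$

Since $Q\not\equiv0$, comparison with (6) yields

$$N_\gamma(\zeta,\cdot)\not\equiv0\iff\beta_\zeta(\gamma)=\beta(\gamma)\iff N_\gamma(\zeta,\cdot)=Q.\tag{7}$$

Suppose (H1) holds, and fix $\gamma$. As $N_\gamma$ is a nonzero polynomial, the conditions in (7) hold for some $|\zeta|>R$. By (H1), the middle one then holds for all $|\zeta|>R$. This gives the formula for $\beta$ and the divisibility by $\eta^\nu$.

If $\gamma$ is generic, then $Q$ is a monomial, so no $\lambda_i$ equals $\gamma$. Hence

$$E_\gamma(\zeta)=c\prod_{\gamma'>\gamma}e_{\gamma'}(\zeta)\qquad(|\zeta|>R),$$

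where $\gamma'$ runs over the singular exponents. In particular, each $e_{\gamma'}$ is a quotient of two of the $E_\gamma$. Products and quotients of elliptic functions are elliptic. So, given (H1), condition (H2) is equivalent to ellipticity of all the $E_\gamma$.

It remains to show that ellipticity of the $E_\gamma$ implies (H1). They are among the finitely many $q_{pk}$, so there is $R$ such that none of them vanishes for $|\zeta|>R$. For such $\zeta$, (7) gives $\beta_\zeta=\beta$ at generic $\gamma$, and hence at all $\gamma$ by continuity. This is (H1). ∎

**Lemma 2.** *The function $\beta$, the set of generic $\gamma$, and the ellipticity of $E_\gamma$ do not depend on the boundary chart.*

*Proof.* A second boundary chart has the form $\big(Z(z,\tau),\ \tau h(z,\tau)\big)$, where $h$ is smooth, $h(0)\ne0$, and $G=\partial_zZ(0)$ is invertible. Let $\tilde\sigma^\varepsilon$ be the symbol in that chart.

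By definition, $\tilde\sigma^\varepsilon(\zeta,\varepsilon^{-\gamma}\eta)$ is the value at $y$ of $a^\varepsilon$ applied to $\exp i(\zeta\cdot Z+\varepsilon^{-\gamma}\eta\tau h)$. With $\tau=\varepsilon^\gamma\theta$, this exponential becomes

$$F_\varepsilon(z,\theta)=\exp i\big(\zeta\cdot Z(z,\varepsilon^\gamma\theta)+\eta\,\theta\,h(z,\varepsilon^\gamma\theta)\big).$$

Every derivative of $F_\varepsilon$ at the origin converges to that of $F_0$. Therefore

$$\begin{aligned}
\varepsilon^{-\beta(\gamma)}\tilde\sigma^\varepsilon(\zeta,\varepsilon^{-\gamma}\eta)
&=\sum_{p,k}\varepsilon^{p-\gamma k-\beta(\gamma)}\,q_{pk}(D_z)D_\theta^kF_\varepsilon(0,0)\\
&\longrightarrow\sum_{p-\gamma k=\beta(\gamma)}\eta^k\;q_{pk}(D_z)\big[h(z,0)^ke^{i\zeta\cdot Z(z,0)}\big]_{z=0}.
\end{aligned}$$

The coefficient of $\eta^k$ in the limit is a polynomial in $\zeta$. Its top-degree part arises when every derivative brings down a factor $\zeta$ from the exponential. That part is $h(0)^kq_{pk}^{\rm top}(G^{\mathsf T}\zeta)$, where $q^{\rm top}_{pk}$ is the top-degree part of $q_{pk}$.

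So this coefficient is nonzero exactly when $q_{pk}$ is, and elliptic exactly when $q_{pk}$ is. In particular the limit is a nonzero polynomial. By (6), it is the $N_\gamma$ of the second chart, and $\beta(\gamma)$ is unchanged. ∎

Lemmas 1 and 2 show that (H1)–(H2) is independent of the chart. So are the exponents and multiplicities, since they can be read from $\beta$.

Now assume (H3), and use charts $(z(y),t)$ coming from the collar. Then $q_{pk}$ is the full symbol at $y$ of $A_{pk}(y,0,D_y)$. By Lemma 1, the numbers $\beta=\beta(\gamma)$ and $\nu$ are constant on $Y'$. Moreover $A_{pk}(y,0,D_y)$ vanishes on $Y'$ if $p-\gamma k<\beta$, or if $p-\gamma k=\beta$ and $k<\nu$. Thus (3) holds with

$$a_\gamma=\sum_{p-\gamma k=\beta,\ k\ge\nu}A_{pk}(y,0,D_y)D_\theta^{k-\nu}.$$

This proves (a). ∎

## 4. Proof of (b)

We include the standard proof of Borel's lemma.

**Lemma 3.** *For any sequence $(w_j)_{j\geq0}$ in a Fréchet space, there is a family $w^\varepsilon\sim\sum_j\varepsilon^jw_j$.*

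*Proof.* Let $\|\cdot\|_j$ be increasing seminorms defining the topology. Choose $1\geq\varepsilon_j\downarrow0$ with $\varepsilon_j\|w_j\|_j\le2^{-j}$. Let $w^\varepsilon$ be the finite sum of the terms $\varepsilon^jw_j$ for which $\varepsilon\le\varepsilon_j$. For $J\ge s$ and $\varepsilon\le\varepsilon_J$,

$$\Big\|w^\varepsilon-\sum_{j\le J}\varepsilon^jw_j\Big\|_s\le\sum_{j>J}2^{-j}\varepsilon^{j-1}\le\varepsilon^J .$$

The estimates for shorter partial sums follow from this one. ∎

**Lemma 4.** *If $u^\varepsilon$ has expansion $(U,V)$, then $(b_l^\varepsilon u^\varepsilon)_l\sim BU+CV$, and*

$$a^\varepsilon u^\varepsilon=a^\varepsilon u_r^\varepsilon+\sum_\alpha w_\alpha^\varepsilon(y,t/\varepsilon^{\gamma_\alpha}),\qquad a^\varepsilon u_r^\varepsilon\sim a^\varepsilon U,\quad w_\alpha^\varepsilon\sim P_\alpha V_\alpha .$$

*The layer terms in this formula are supported in $\operatorname{supp}\varphi$.*

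*Proof.* Continuous linear maps act termwise on expansions. This gives the claim for $u_r^\varepsilon$. It also gives the claim for the boundary values, since $\varphi=1$ near $Y$.

For the layer terms, absorb the cutoff into the operator. The operator $w\mapsto a^\varepsilon(\varphi w)$ has the form (2), with coefficients $\tilde A_{pk}$ that equal $A_{pk}$ near $Y$ and vanish for $t>T/2$. Extend them by zero to all $t\geq0$. Writing $\gamma=\gamma_\alpha$, we obtain the stated formula with

$$w_\alpha^\varepsilon=\sum_{p,k}\varepsilon^{p-\gamma k}\tilde A_{pk}(y,\varepsilon^\gamma\theta,D_y)D_\theta^kv_\alpha^\varepsilon .$$

In a chart of $Y$, each coefficient $\kappa$ of $\tilde A_{pk}$ satisfies Taylor's formula

$$\kappa(y,\varepsilon^\gamma\theta)=\sum_{s<J}\varepsilon^{\gamma s}\frac{\theta^s}{s!}\partial_t^s\kappa(y,0)+\varepsilon^{\gamma J}\theta^J\kappa_J(y,\varepsilon^\gamma\theta),$$

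where

$$\kappa_J(y,t)=\int_0^1\frac{(1-\rho)^{J-1}}{(J-1)!}\,(\partial_t^J\kappa)(y,\rho t)\,d\rho .$$

All derivatives of $\kappa_J$ are bounded for $t\ge0$, locally uniformly in $y$. The factor $\theta^J$ is absorbed by the rapid decay of $v_\alpha^\varepsilon$ and its derivatives, which is uniform as $\varepsilon\to0$. Hence the remainders contribute $O(\varepsilon^{\gamma(J-m)})$ to $w_\alpha^\varepsilon$ in $\mathcal S(Y_\alpha)$.

The other terms are those of (5) with $s<J$, applied to $v^\varepsilon_\alpha$. Since $J$ is arbitrary, $w_\alpha^\varepsilon\sim P_\alpha V_\alpha$. ∎

Now let $U$ be as in (H5). Then $g-BU\in\ker\Pi=C\mathcal V$, so there is $V$ with

$$a^\varepsilon U=f,\qquad P_\alpha V_\alpha=0\ \text{ for all }\alpha,\qquad BU+CV=g.\tag{8}$$

Lemma 3, applied to $U$ and to each $V_\alpha$, gives a family $u^\varepsilon$ with expansion $(U,V)$. By Lemma 4 and (8), the families

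$$b_l^\varepsilon u^\varepsilon-g_l,\qquad a^\varepsilon u_r^\varepsilon-f,\qquad w_\alpha^\varepsilon$$

all have expansion zero. Returning from $\theta$ to $t$ costs only a factor $\varepsilon^{-\gamma_\alpha}$ per derivative. So $u^\varepsilon$ solves (1) modulo $\varepsilon^\infty$.

Finally, if $BU\ne g$, then $CV\ne0$, and so $V\ne0$. This proves (b). ∎

## 5. Sharpness

Nothing in this section is needed for (a) or (b).

### Proof of (c)

We first show that different scales cannot cancel. Suppose that a regular expansion plus finitely many layer expansions, with distinct exponents on each component, is $O(\varepsilon^\infty)$ uniformly on compact subsets of $\overline\Omega$. At an interior point the layers are $O(\varepsilon^\infty)$, so the regular series vanishes.

If some profile were nonzero, division by the lowest power of $\varepsilon$ present would give

$$\sum_\alpha w_\alpha(y,t/\varepsilon^{\gamma_\alpha})\to0$$

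locally uniformly near $Y$, with profiles $w_\alpha$ not all zero. Among the nonzero ones, choose one with $\gamma_\alpha$ smallest. Put $t=\varepsilon^{\gamma_\alpha}\theta$, with $y\in Y_\alpha$ and $\theta>0$ fixed. All other terms tend to zero, so $w_\alpha(y,\theta)=0$, a contradiction. This argument uses only uniform expansions and applies to arbitrary positive real exponents.

Apply it to $a^\varepsilon u^\varepsilon-f$. With Lemma 4, it shows that the expansion $(U,V)$ of any solution satisfies (8). Conversely, Section 4 turns any pair satisfying (8) into a solution.

The series $U$ that occur in (8) are exactly those in (H5). For each of them, the possible $V$ are the solutions in $\mathcal V$ of $CV=g-BU$. Zero is the only such solution exactly when $BU=g$ and $C$ is injective on $\mathcal V$. ∎

### Why the corrections are necessary

For the first two examples take $\Omega=\mathbb T\times(0,1)\ni(y,x)$, $a^\varepsilon=\varepsilon\partial_x+1$ and $f=0$. Conditions (H1)–(H3) hold with $\gamma=1$. At $x=0$ we have $a_\gamma=\partial_\theta+1$, so (H4) holds with $\mathcal X=\mathcal S(\mathbb T)$. At $x=1$ the operator $a_\gamma=1-\partial_\theta$ is injective, and there is no layer.

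The equation $a^\varepsilon U=0$ forces $U=0$. The formal layers are $\kappa e^{-\theta}$ at $x=0$, with $\kappa\in C^\infty(\mathbb T)[[\varepsilon]]$. By integration, any family with $a^\varepsilon u^\varepsilon=O(\varepsilon^\infty)$ uniformly satisfies

$$u^\varepsilon(y,x)=u^\varepsilon(y,0)e^{-x/\varepsilon}+O(\varepsilon^\infty).\tag{9}$$

**1. The layer may have to vanish.** Impose $u=0$ on $Y$. Then (H5) holds with $U=0$, however the projectors are interpreted. By (9), every solution is $O(\varepsilon^\infty)$. Since different scales cannot cancel, all its profiles vanish, whatever distinct exponents are used. (If an exponent could be listed twice, the requirement of a nonzero profile would be empty, since one could add $v-v$.)

**2. The projector.** Impose $u=0$ at $x=0$ and $u=1$ at $x=1$. There is a projector *onto* $C\mathcal V$ that discards the values at $x=1$. For this projector, $U=0$ satisfies the projected boundary condition. Yet (9) shows that there is no solution.

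Nor can the boundary conditions be projected one at a time. Take $b_1=b_2=1$ and $g_1=0$, with $g_2=1$ at $x=0$ and $g_2=0$ at $x=1$. A layer can absorb either condition, but the two contradict each other.

**3. The charts.** On $\{t>0\}\subset\mathbb R^2$, the operator $\varepsilon\partial_t+\partial_y+1$ has the root $\xi=(i-\zeta)/\varepsilon$. It satisfies (H1)–(H2) with exponent $1$. In the chart $(z,\tau)=(y,t+y)$ at the origin it becomes $(1+\varepsilon)\partial_\tau+\partial_z+1$, which has no singular exponent. So the conditions $\tau=0$ and $\partial_t\tau\ne0$ at the base point alone do not suffice.

### The role of (H4)

The purpose of (H4) in [GP] is to ensure that $\mathcal V\ne0$. The argument there takes for granted that all nonzero terms of (5) with $s\ge1$ carry a power of $\varepsilon$ greater than $\beta$. When this is so,

$$P_\alpha=\varepsilon^\beta(\Lambda_0+\varepsilon\Lambda_1+\cdots),\qquad\Lambda_0=D_\theta^\nu a_\gamma .$$

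Each $\Lambda_j$ preserves $\mathcal X$, and $\Lambda_0$ maps $\mathcal X$ onto itself. Starting from $0\ne v_0\in\mathcal X\cap\ker a_\gamma$, one solves $\Lambda_0v_j=-\sum_{i=1}^j\Lambda_iv_{j-i}$ successively and obtains a nonzero formal layer.

The condition on the terms with $s\geq1$ does not follow from (H1)–(H4). For $a^\varepsilon=\varepsilon^3\partial_t+\varepsilon^2-t$ on a half-plane, these hypotheses hold with $\gamma=1$ and $a_\gamma=\partial_\theta+1$. But $P_\alpha=-\varepsilon\theta+\varepsilon^2(\partial_\theta+1)$ has an injective leading term, so $\mathcal V=0$. Our proof works with the full operator (5) and does not need this extra condition.
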